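\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization with Brownian forcing]{A short proof of homogenization for Hamilton-Jacobi equations with Brownian forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seeger's theorem that a convex Hamilton-Jacobi equation homogenizes almost surely when it is driven by a force that is stationary-ergodic in space and white in time. No regularity estimate is used. Stopping the Brownian motion each time it moves a unit distance bounds the effect of the noise along any path linearly in the length and duration of the path. A single application of sub-additivity then shows that the rescaled Lagrangians converge locally uniformly to a deterministic limit. The argument covers all convex superlinear Hamiltonians, with no condition of power growth. As a supplement, we derive the enhancement effect of the noise by comparing two paths.
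\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\eps \to 0$, of the initial value problem
\begin{equation}\label{E:main}
u^\eps_t + H(Du^\eps) = f\Big(\frac x\eps\Big)\cdot \dot B\Big(\frac t\eps\Big) \quad \text{in } \RR^d\times(0,\infty) \quad\text{and}\quad u^\eps(\cdot,0) = u_0 \quad \text{in } \RR^d,
\end{equation}
where $u_0$ is bounded and uniformly continuous. Our hypotheses are that
\begin{equation}\label{A:H}
H:\RR^d\to\RR \text{ is convex and } \lim_{|p|\to\infty} H(p)/|p| = +\infty,
\end{equation}
and that
\begin{equation}\label{A:noise}
\left\{
\begin{aligned}
&f \text{ is a stationary-ergodic random field with values in } C^1_b(\RR^d,\RR^m), \text{ and}\\
&B \text{ is a standard $m$-dimensional Brownian motion, independent of } f.
\end{aligned}
\right.
\end{equation}
The meaning of \eqref{E:main} is recalled in Section \ref{S:prelim}.

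\subsection{The homogenization result}

Seeger \cite[Theorems 1.1 and 4.1]{Se} showed that the limit is described by a deterministic problem
\begin{equation}\label{E:limit}
\ol u_t + \ol H(D\ol u) = 0 \quad \text{in } \RR^d\times(0,\infty) \quad\text{and}\quad \ol u(\cdot,0) = u_0 \quad\text{in } \RR^d.
\end{equation}
Our aim is a simpler proof of his theorem.

\begin{theorem}\label{T:intro}
Under \eqref{A:H} and \eqref{A:noise}, there is a deterministic, convex, superlinear $\ol H:\RR^d\to\RR$ with the following property. Almost surely, for every $u_0\in BUC(\RR^d)$, the solutions $u^\eps$ of \eqref{E:main} tend to the viscosity solution $\ol u$ of \eqref{E:limit}, locally uniformly in $\RR^d\times[0,\infty)$.
\end{theorem}

The proof in \cite{Se} assumes that $H$ grows like $|p|^q$ for some $q>1$. We do not need this. When it holds, we also recover the growth bounds for $\ol H$ obtained there; see Theorem \ref{T:homog}.

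\subsection{The enhancement effect}

It is also shown in \cite{Se} that the noise raises the Hamiltonian.

\begin{theorem}\label{T:introenh}
If \eqref{A:H} and \eqref{A:noise} hold and $f$ is not constant in space, then $\ol H > H$ everywhere.
\end{theorem}

We include a brief proof, with an explicit bound and without the H\"older continuity of $Df$ used in \cite{Se}. It is not needed for Theorem \ref{T:intro}.

\subsection{The two ideas of the proof}

The solution of \eqref{E:main} is obtained by minimizing an action that contains the term $\int f(\gamma_r)\cdot dB_r$. Good paths $\gamma$ depend on the future of $B$, so martingale estimates are unavailable. We instead write $B$ as a step function with unit jumps plus a remainder of size at most one. The jumps occur at a finite asymptotic rate, and the remainder is integrated by parts. This gives, almost surely and for all Lipschitz paths at once,
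\begin{equation}\label{E:key}
\Big|\int_s^t f(\gamma_r)\cdot dB_r\Big| \le K\int_s^t (1+|\dot\gamma_r|)\,dr + o(T) \quad\text{for } -T\le s<t\le T,
\end{equation}
with a deterministic constant $K$. Any superlinear Lagrangian absorbs the integral on the right.

The second idea replaces equicontinuity. Along a fixed ray, Kingman's theorem gives a limit for the minimal action per unit length, which a priori is random. Choose any number in the support of its law. By the ergodic theorem, there are segments of the given direction, near every macroscopic location, whose action per unit length is close to that number. Given two endpoints, we use a slightly shorter such segment to bound the minimal action from above, and a slightly longer one to bound it from below. By \eqref{E:key}, the connecting pieces cost little. This one comparison shows that the limit exists for all endpoints, is deterministic, and is attained locally uniformly.

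\subsection{Background}

The sub-additive approach to the stochastic homogenization of convex Hamilton-Jacobi equations goes back to Souganidis \cite{So} and Rezakhanlou and Tarver \cite{RT}. Time-dependent environments were treated by Schwab \cite{Sch} and, for viscous equations, by Kosygina and Varadhan \cite{KV} and Jing, Souganidis, and Tran \cite{JST}.

The closest work is \cite{Se}, whose variational framework we keep. There, moment bounds for non-adapted integrals and a parameter-dependent Kolmogorov criterion lead to a scale-invariant H\"older estimate for the minimal action. The Borel-Cantelli lemma turns this into almost sure equicontinuity, which is then used to extend the limit to all directions, to show that it is deterministic, and, with Egoroff's theorem, to make the convergence locally uniform. Here Lemma \ref{L:noise} is the only estimate on the noise that the proof of Theorem \ref{T:intro} requires, and one comparison replaces the last three steps. The H\"older estimates of \cite{Se}, developed further by Cardaliaguet and Seeger \cite{CS}, have their own interest, and our method does not give them.

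The tools we use have precedents. Step approximations along exit times appear in the pathwise integration of Bichteler \cite{Bi} and Karandikar \cite{Ka}; see also \L ochowski \cite{Lo}. Connecting to nearby good points by sub-additivity is the standard route to shape theorems in first passage percolation \cite{ADH}. Bakhtin and Dow use that route for continuous action minimization problems, including directed ones, and obtain locally uniform convergence with one endpoint fixed at the origin \cite[Theorem 2.2]{BD2}; see \cite{BD1} for Hamilton-Jacobi equations with Poissonian forcing. Moving the base point by means of the ergodic theorem is familiar in homogenization \cite{KRV,AS}. Our contribution is to bring these devices to \eqref{E:main} in a form that makes the regularity theory unnecessary.

\subsection{Organization}

Section \ref{S:prelim} fixes the setting and the representation formula. Section \ref{S:L} proves \eqref{E:key} and the resulting bounds on the Lagrangian. Theorems \ref{T:intro} and \ref{T:introenh} are proved in Sections \ref{S:homog} and \ref{S:enh}, respectively.

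\subsection{Notation}

The letters $a,b,c,w,z$ denote points of space-time $\RR^d\times\RR$, and $(x,s)\prec(y,t)$ means $s<t$. For $\Lambda:\RR^d\to\RR$ and $z=(x,t)\succ0$, we write
\[
\Lambda[z] := t\,\Lambda(x/t).
\]
This is positively $1$-homogeneous in $z$, and continuous if $\Lambda$ is. The Legendre transform of $\Lambda$ is $\Lambda^*$, and $C^1_b$ consists of the bounded $C^1$ functions with bounded derivative. All paths $\gamma$ are Lipschitz.

\section{Preliminaries}\label{S:prelim}

\subsection{The random field}

The norms $\|f\|_\infty$ and $\|Df\|_\infty$ are translation invariant, so by ergodicity they are almost surely bounded by a deterministic constant $M$. We set
\[
K := mM.
\]
Extend $B$ to negative times using an independent copy. We may then work on the canonical space $\Omega$ of pairs $\omega=(f,B)$, where $\|f\|_\infty,\|Df\|_\infty\le M$ and $B\in C(\RR,\RR^m)$ with $B_0=0$. It carries the topology of locally uniform convergence of $(f,Df,B)$ and the product measure $\PP=\mu\otimes\nu$, where $\mu$ is the law of $f$ and $\nu$ is two-sided Wiener measure. The shifts
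\[
\theta_{(x,t)}(f,B) := \big(f(x+\cdot),\,B_{t+\cdot}-B_t\big)
\]
form a continuous, measure-preserving action of $\RR^{d+1}$.

This action is ergodic. Indeed, if $E$ is an invariant event, then each section $E_f=\{B:(f,B)\in E\}$ is invariant under time shifts. These are mixing for $\nu$, so $\nu(E_f)\in\{0,1\}$. The function $f\mapsto\nu(E_f)$ is translation invariant, hence $\mu$-almost surely constant, and so $\PP(E)\in\{0,1\}$.

\subsection{The Hamiltonian}

The Legendre transform preserves the class of finite, convex, superlinear functions. This class therefore contains $H^*$, as well as
\[
H^+(p) := \max_{|\xi|\le K}H(p+\xi)+K, \qquad \Lambda^- := (H^+)^*, \qquad \Lambda^+(v) := H^*(v)+K(1+|v|).
\]
For $|\xi|\le K$, the inequality $H^+\ge H(\cdot+\xi)+K$ gives $\Lambda^-(v)\le H^*(v)-\xi\cdot v-K$. Optimizing in $\xi$, we obtain
\begin{equation}\label{E:Lminus}
\Lambda^-(v)\le H^*(v)-K(1+|v|).
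\end{equation}

\subsection{The action and the representation formula}

For a path $\gamma:[s,t]\to\RR^d$ and a function $Z:[s,t]\to\RR^m$ that is right-continuous with left limits, define
\[
\int_s^t f(\gamma_r)\cdot dZ_r := f(\gamma_t)\cdot Z_t-f(\gamma_s)\cdot Z_s-\int_s^t Z_r\cdot Df(\gamma_r)\dot\gamma_r\,dr.
\]
Clearly
\begin{equation}\label{E:parts}
\Big|\int_s^t f(\gamma_r)\cdot dZ_r\Big| \le M\sup_{[s,t]}|Z|\,\Big(2+\int_s^t|\dot\gamma_r|\,dr\Big).
\end{equation}
If $Z$ has bounded variation, this is the Stieltjes integral over $(s,t]$. If $Z=B$ and $\gamma$ is deterministic, then, conditionally on $f$, it is a Wiener integral, and so a centered Gaussian with variance $\int_s^t|f(\gamma_r)|^2dr$.

For $a=(x,s)\prec b=(y,t)$, put
\[
A(\gamma) := \int_s^t H^*(\dot\gamma_r)\,dr+\int_s^t f(\gamma_r)\cdot dB_r, \qquad L(a,b) := \inf\{A(\gamma):\gamma_s=x,\ \gamma_t=y\},
\]
and $L^\eps(a,b):=\eps L(a/\eps,b/\eps)$. By \eqref{E:parts} and the superlinearity of $H^*$, $L(a,b)$ is finite. It is measurable in $\omega$, being an infimum of continuous functions. Concatenating and translating paths shows that
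\begin{equation}\label{E:sub}
L^\eps(a,b)\le L^\eps(a,c)+L^\eps(c,b) \quad\text{for } a\prec c\prec b,
\end{equation}
and
\begin{equation}\label{E:stat}
L(a,b,\theta_c\omega)=L(a+c,b+c,\omega) \quad\text{for all } c.
\end{equation}
For $z\succ0$, the action of the straight path from $0$ to $z$ is integrable with mean $H^*[z]$. Hence
\begin{equation}\label{E:mean}
\EE\max\{L(0,z),0\}<\infty \quad\text{and}\quad \EE L(0,z)\le H^*[z].
\end{equation}

When $B$ is $C^1$, the classical control formula \cite{Li} expresses the viscosity solution of \eqref{E:main} as
\begin{equation}\label{E:formula}
u^\eps(x,t)=\inf_{y\in\RR^d}\big\{u_0(y)+L^\eps\big((y,0),(x,t)\big)\big\}.
\end{equation}
For continuous $B$, the solution is defined, as in \cite{Se}, to be the limit of the solutions driven by $C^1$ functions that converge locally uniformly to $B$.

This limit exists and is given by \eqref{E:formula}. To check this, we may rescale to $\eps=1$. Suppose that $t\le T$ and $|B|\le R$ on $[0,T]$. By \eqref{E:parts} and superlinearity, $A(\gamma)\ge\int_0^t|\dot\gamma_r|\,dr-C$, while constant paths have action at most $C$, where $C=C(H,M,R,T)$. So only paths of length at most $2C+2\|u_0\|_\infty$ matter in \eqref{E:formula}. By \eqref{E:parts} again, the actions of these paths, and hence the right-hand side of \eqref{E:formula}, are uniformly Lipschitz in $B$ for the supremum norm on $[0,T]$.

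\section{Bounds for the random Lagrangian}\label{S:L}

\subsection{Integrals along arbitrary paths}

\begin{lemma}\label{L:noise}
Almost surely, there is a function $\rho$ with $\rho(T)/T\to0$ as $T\to\infty$ such that, for all $-T\le s<t\le T$ and all paths $\gamma:[s,t]\to\RR^d$,
\[
\Big|\int_s^t f(\gamma_r)\cdot dB_r\Big| \le K\int_s^t(1+|\dot\gamma_r|)\,dr+\rho(T).
\]
\end{lemma}

\begin{proof}
By splitting the integral at time $0$ and reversing time on the negative part, we may assume that $s\ge0$. Set
\[
S_0:=0, \qquad S_{k+1}:=\inf\{r>S_k:|B_r-B_{S_k}|=1\}, \qquad N_r:=\max\{k:S_k\le r\}.
\]
The increments $S_{k+1}-S_k$ are independent and identically distributed. Their mean is $1/m$, because $|B_r|^2-mr$ is a martingale. By the strong law of large numbers, almost surely $N_r/r\to m$, and therefore
\[
\Delta(T):=\sup_{0\le r\le T}|N_r-mr|=o(T).
\]
The step function $W_r:=B_{S_{N_r}}$ satisfies $|B-W|\le1$ and has $N_t-N_s$ jumps in $(s,t]$, each of size one. Write $B=W+(B-W)$ and apply \eqref{E:parts} to the second term. This gives
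\begin{align*}
\Big|\int_s^t f(\gamma_r)\cdot dB_r\Big| &\le M(N_t-N_s)+M\Big(2+\int_s^t|\dot\gamma_r|\,dr\Big)\\
&\le K\int_s^t(1+|\dot\gamma_r|)\,dr+2M\big(1+\Delta(T)\big). \qedhere
\end{align*}
\end{proof}

\subsection{Deterministic barriers}

\begin{lemma}\label{L:barrier}
Almost surely, for every $T>0$ there are numbers $e_\eps\to0$ such that, for all $a\prec b$ in $\RR^d\times[-T,T]$,
\[
\Lambda^-[b-a]-e_\eps\le L^\eps(a,b)\le\Lambda^+[b-a]+e_\eps.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:noise} and \eqref{E:Lminus}, every path with time interval in $[-T,T]$ satisfies
\[
\int\Lambda^-(\dot\gamma_r)\,dr-\rho(T)\le A(\gamma)\le\int\Lambda^+(\dot\gamma_r)\,dr+\rho(T).
\]
Jensen's inequality on the left and the straight path on the right give the bounds for $L$, with error $\rho(T)$. Now rescale and take $e_\eps:=\eps\rho(T/\eps)$.
\end{proof}

\section{Homogenization}\label{S:homog}

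We prove Theorem \ref{T:intro} in the following more precise form.

\begin{theorem}\label{T:homog}
Assume \eqref{A:H} and \eqref{A:noise}. There is a deterministic convex function $\ol H$ with
\begin{equation}\label{E:Hbar}
H(p)\le\ol H(p)\le\max_{|\xi|\le K}H(p+\xi)+K \quad\text{for all } p\in\RR^d
\end{equation}
such that, almost surely and for every $u_0\in BUC(\RR^d)$, $u^\eps\to\ol u$ locally uniformly in $\RR^d\times[0,\infty)$.
\end{theorem}

In particular, if $C^{-1}|p|^q-C\le H(p)\le C(|p|^q+1)$, then $\ol H$ obeys the same bounds with a constant depending only on $C$, $q$, and $K$.

We use two classical ergodic theorems.

\begin{enumerate}
\item[(K)] \emph{Kingman's theorem} \cite[Theorem 10.1]{Wa}. Let $\theta$ preserve $\PP$, and let $(g_n)_{n\ge1}$ be random variables with $\EE\max\{g_1,0\}<\infty$ and $g_{n+k}\le g_n+g_k\circ\theta^n$. Then $g_n/n$ converges almost surely to a random variable $g$ with values in $[-\infty,\infty)$, and $\EE g=\inf_n\EE g_n/n$.

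\item[(E)] \emph{The multiparameter ergodic theorem} \cite[Theorem 7.2]{JKO}. Let $(\theta_c)_{c\in\RR^{d+1}}$ be a jointly measurable, measure-preserving, ergodic action, and let $G$ be an event. Then, almost surely, for every ball $U\subset\RR^{d+1}$, the Lebesgue measure of $\{c\in U:\theta_{c/\eps}\omega\in G\}$ tends to $\PP(G)|U|$ as $\eps\to0$.
\end{enumerate}

By \eqref{E:sub}, \eqref{E:stat}, and \eqref{E:mean}, (K) applies to $g_n=L(0,nz)$ and $\theta=\theta_z$ for each $z\succ0$.

\subsection{Good segments}

Let $\mathcal Q:=\{w\in\QQ^{d+1}:w\succ0\}$.

\begin{lemma}\label{L:good}
There are deterministic numbers $\lambda(w)$, $w\in\mathcal Q$, with $\Lambda^-[w]\le\lambda(w)\le\Lambda^+[w]$, for which the following holds almost surely. For all $w\in\mathcal Q$, $c\in\RR^{d+1}$, and $r>0$, there are points $c_\eps\prec c'_\eps$ such that, as $\eps\to0$,
\[
c_\eps\to c, \qquad c'_\eps\to c+rw, \qquad\text{and}\qquad L^\eps(c_\eps,c'_\eps)\to r\lambda(w).
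\]
\end{lemma}

\begin{proof}
As $\mathcal Q$ is countable, we may fix $w$. By (K), $L(0,nw)/n=L^{1/n}(0,w)$ converges almost surely. By Lemma \ref{L:barrier}, the limit lies between $\Lambda^-[w]$ and $\Lambda^+[w]$. Let $\lambda(w)$ be any point in the support of its law. For each $j\in\NN$, there is then an $n_j$ for which the event
\[
G_j:=\big\{|L(0,nw)-n\lambda(w)|\le n/j \text{ for all } n\ge n_j\big\}
\]
has positive probability. Fix $\omega$ for which (E) holds for every $G_j$.

Given $c$, $r$, and $j$, for all small $\eps$ there is a point $c_\eps$ with $|c_\eps-c|<1/j$ and $\theta_{c_\eps/\eps}\omega\in G_j$. Put $n:=\lfloor r/\eps\rfloor$ and $c'_\eps:=c_\eps+\eps nw$. Once $n\ge n_j$, \eqref{E:stat} gives
\[
|L^\eps(c_\eps,c'_\eps)-\eps n\lambda(w)|\le\eps n/j\le r/j.
\]
Since $\eps n\to r$, it remains to let $j=j(\eps)$ tend to infinity slowly enough.
\end{proof}

\subsection{The effective Lagrangian and the convergence of $L^\eps$}

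\begin{proposition}\label{P:shape}
There is a deterministic convex function $\ol L:\RR^d\to\RR$ such that, almost surely,
\[
L^\eps(a,b)\to\ol L[b-a] \quad\text{locally uniformly in } \{(a,b):a\prec b\}.
\]
Moreover,
\begin{equation}\label{E:Lbar}
\Lambda^-[z]\le\ol L[z]\le\EE L(0,z)\le H^*[z] \quad\text{for all } z\succ0.
\end{equation}
\end{proposition}

\begin{proof}
The function $\lambda$ is bounded near each $z\succ0$. We can therefore choose a deterministic sequence $w_k\to z$ in $\mathcal Q$ along which $\lambda(w_k)$ converges, and we call the limit $\ell(z)$. Fix $\omega$ for which Lemmas \ref{L:barrier} and \ref{L:good} hold.

\emph{Step 1: the comparison.} We claim that
\begin{equation}\label{E:claim}
L^\eps(a_\eps,b_\eps)\to\ell(b-a) \quad\text{whenever } a_\eps\to a,\ b_\eps\to b, \text{ and } a\prec b.
\end{equation}
Let $z:=b-a$ and $0<\eta<1/2$. Take $w=w_k$, with $k$ so large that $\eta w\pm(z-w)\succ0$.

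First apply Lemma \ref{L:good} with $c=a+\eta w$ and $r=1-2\eta$. Then $b-(c+rw)=\eta w+z-w$, so $a_\eps\prec c_\eps\prec c'_\eps\prec b_\eps$ for small $\eps$, and \eqref{E:sub} gives
\[
L^\eps(a_\eps,b_\eps)\le L^\eps(a_\eps,c_\eps)+L^\eps(c_\eps,c'_\eps)+L^\eps(c'_\eps,b_\eps).
\]
Bounding the first and last terms on the right by Lemma \ref{L:barrier}, we find
\[
\limsup_{\eps\to0}L^\eps(a_\eps,b_\eps)\le\Lambda^+[\eta w]+(1-2\eta)\lambda(w)+\Lambda^+[\eta w+z-w].
\]

Next apply Lemma \ref{L:good} with $c=a-\eta w$ and $r=1+2\eta$. Now $c+rw-b=\eta w+w-z$, so $c_\eps\prec a_\eps\prec b_\eps\prec c'_\eps$ for small $\eps$. The same reasoning, applied to $L^\eps(c_\eps,c'_\eps)$, gives
\[
(1+2\eta)\lambda(w)\le\Lambda^+[\eta w]+\liminf_{\eps\to0}L^\eps(a_\eps,b_\eps)+\Lambda^+[\eta w+w-z].
\]

As $k\to\infty$, each $\Lambda^+$ term tends to $\eta\Lambda^+[z]$, and $\lambda(w)\to\ell(z)$. Sending $\eta\to0$ afterwards proves \eqref{E:claim}.

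\emph{Step 2: properties of the limit.} Passing to the limit in $L^\eps(0,rz)=rL^{\eps/r}(0,z)$ and in \eqref{E:sub} shows that $\ell$ is positively $1$-homogeneous and sub-additive. Thus $\ell(z)=\ol L[z]$, where $\ol L(v):=\ell(v,1)$ is finite and convex, hence continuous. Since the limit is continuous, \eqref{E:claim} is equivalent to locally uniform convergence.

The three inequalities in \eqref{E:Lbar} follow, in order, from Lemma \ref{L:barrier}, from (K) with $g_n=L(0,nz)$, whose limit $g$ is now known to equal $\ol L[z]$, and from \eqref{E:mean}.
\end{proof}

\subsection{The effective Hamiltonian and the convergence of $u^\eps$}

\begin{proof}[Proof of Theorem \ref{T:homog}]
Set $\ol H:=\ol L^*$. Taking Legendre transforms in $\Lambda^-\le\ol L\le H^*$ gives \eqref{E:Hbar}. In particular, $\ol H$ is finite, convex, and superlinear, and the solution of \eqref{E:limit} is given by the Hopf-Lax formula \cite{Li}
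\begin{equation}\label{E:HL}
\ol u(x,t)=\inf_{y\in\RR^d}\Big\{u_0(y)+t\,\ol L\Big(\frac{x-y}{t}\Big)\Big\}.
\end{equation}
Fix $\omega$ for which Lemma \ref{L:barrier} and Proposition \ref{P:shape} hold, and let $u_0\in BUC(\RR^d)$ and $0<\tau<T$.

\emph{Step 1: small times.} Define $u^\pm$ by \eqref{E:HL} with $\Lambda^\pm$ in place of $\ol L$. These are Hopf-Lax solutions for convex superlinear Hamiltonians, so $u^\pm(\cdot,t)\to u_0$ uniformly as $t\to0$. By \eqref{E:formula}, Lemma \ref{L:barrier}, and \eqref{E:Lbar}, both $u^\eps$ and $\ol u$ lie between $u^--e_\eps$ and $u^++e_\eps$ on $\RR^d\times[0,T]$. Hence
\[
\limsup_{\eps\to0}\sup_{\RR^d\times[0,\tau]}|u^\eps-\ol u|\le\sup_{\RR^d\times[0,\tau]}(u^+-u^-),
\]
and the right-hand side tends to $0$ with $\tau$.

\emph{Step 2: times in $[\tau,T]$.} Suppose that $e_\eps\le1$. Since $\Lambda^-$ is superlinear, there is a constant $C=C(H,K,T)$ such that $L^\eps((y,0),(x,t))$ and $t\ol L((x-y)/t)$ are both at least $|x-y|-C$ for all $y$, and at most $C$ for $y=x$. The infima in \eqref{E:formula} and \eqref{E:HL} may therefore be restricted to $|y-x|\le2C+2\|u_0\|_\infty$. Proposition \ref{P:shape} then gives $u^\eps\to\ol u$ uniformly on compact subsets of $\RR^d\times[\tau,T]$.

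Combining the two steps and sending $\tau\to0$ completes the proof.
\end{proof}

\section{Enhancement}\label{S:enh}

As in \cite[Section 5]{Se}, we perturb a straight path and exploit the freedom to choose the perturbation after seeing the noise. Two competitors suffice. For $v,y\in\RR^d$, set
\[
\beta:=\frac{\EE|f(y)-f(0)|}{\sqrt{2\pi}} \quad\text{and}\quad \kappa:=H^*(v+y)+H^*(v-y)-2H^*(v)\ge0.
\]
If $f$ is not constant, then by continuity $\beta>0$ for some rational $y$. Theorem \ref{T:introenh} is therefore a consequence of the next result.

\begin{theorem}\label{T:enh}
Assume \eqref{A:H} and \eqref{A:noise}. If $p\in\RR^d$, $v\in\partial H(p)$, and $y$ is such that $\beta>0$, then
\[
\ol H(p)\ge H(p)+\frac{\beta^2}{8(\beta+\kappa)}.
\]
\end{theorem}

\begin{proof}
For $T>0$, consider the paths on $[0,T+2]$ given by
\[
\gamma^0_r:=rv \quad\text{and}\quad \gamma^1_r:=rv+\min\{r,\,1,\,T+2-r\}\,y.
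\]
They have the same endpoints, and, with $I_i:=\int_0^{T+2}f(\gamma^i_r)\cdot dB_r$,
\[
A(\gamma^i)\le(T+2)H^*(v)+\kappa+I_i \quad\text{for } i=0,1.
\]
Conditionally on $f$, the difference $I_1-I_0$ is a centered Gaussian. By the Cauchy-Schwarz inequality, its standard deviation is at least
\[
T^{-1/2}\int_1^{T+1}|f(rv+y)-f(rv)|\,dr.
\]
Since $\EE I_0=\EE I_1=0$ and $f$ is stationary, it follows that
\[
\EE\min\{I_0,I_1\}=-\tfrac12\EE|I_1-I_0|\le-\beta\sqrt T.
\]
By \eqref{E:Lbar}, then,
\[
\ol L(v)\le H^*(v)-\frac{\beta\sqrt T-\kappa}{T+2}.
\]
Choose $\sqrt T=2(\beta+\kappa)/\beta$. Then $\kappa\le\beta\sqrt T/2$ and $T+2\le2T$, so the last fraction is at least $\beta/(4\sqrt T)=\beta^2/(8(\beta+\kappa))$. The claim follows, because $\ol H(p)\ge p\cdot v-\ol L(v)$ and $H(p)=p\cdot v-H^*(v)$.
\end{proof}

\end{document}
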